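\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\sect}[1]{\stepcounter{section}\vspace{0.4in}\noindent{\bf \thesection. #1}\par\nopagebreak\smallskip\noindent\ignorespaces}
\newcommand{\stmt}[2]{\par\vspace{0.2in}\noindent{\bf #1}\hspace{0.1in}{\it #2}\par\vspace{0.2in}}
\newcommand{\pf}{\noindent{\bf Proof:}\hspace{0.1in}}
\newcommand{\done}{\hfill$\square$\par\vspace{0.2in}}

\begin{document}

\noindent{\large\bf Counterexamples to Moonshine for Integral Group Rings}

\vspace{0.2in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
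\noindent{\bf Abstract.}\hspace{0.1in}
Let $V=\bigoplus_{n\geq 0}V_n$ be the self-dual integral form of the moonshine module and let $G$ be a subgroup of the Monster. Each ring homomorphism $\phi$ from the Green ring of $\Z G$ to $\C$ gives a series $T_\phi=\sum\phi(V_n)q^{n-1}$. Carnahan and Urano conjectured that $T_\phi$ is always a Hauptmodul of finite level. We disprove this conjecture. For every prime $p\leq 13$ we give a counterexample with $G$ abelian of order $p^2$, and for $p=5$ the group is cyclic. It follows that the conjecture holds for a Sylow $p$-subgroup of the Monster if and only if $p\geq 17$. The homomorphisms are built from Tate cohomology and the characters of tilting modules. For odd $p$ we show that their values violate restrictions satisfied by real Hauptmoduln that are congruent to $j-744$ modulo a prime above $p$.

\vspace{0.2in}
\noindent{\bf Keywords:}\hspace{0.1in} Green ring, Adams operation, tilting module, modular moonshine, Hauptmodul

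\vspace{0.1in}
\noindent{\bf Mathematics Subject Classification (2020):}\hspace{0.1in} 11F22, 17B69, 20C10, 20C20

\sect{Introduction}
Let $\M$ be the Monster and $V^\natural$ the moonshine module [14]. With $q=e^{2\pi i\tau}$, the graded dimension of $V^\natural$ is $J=j-744=q^{-1}+196884q+\cdots$. We call a series
\[
f=q^{-1}+c_1q+c_2q^2+\cdots
\]
a {\it Hauptmodul\/} if it converges on the upper half-plane and generates the field of modular functions of a discrete subgroup of ${\rm PSL}(2,{\mathbb R})$ containing some principal congruence subgroup $\Gamma(M)$. Thus finite level is part of the definition. Borcherds [2] proved the conjecture of Conway and Norton [10] that the graded trace of each element of $\M$ on $V^\natural$ is a Hauptmodul.

Carnahan [7] constructed an $\M$-invariant integral form $V=\bigoplus_{n\geq0}V_n$ of $V^\natural$ which is closed under the vertex operations and is self-dual for the invariant bilinear form. For $G\leq\M$, each $V_n$ determines an element of the Green ring $R_{\Z G}$ of $\Z G$-lattices, whose operations come from direct sum and tensor product. A ring homomorphism $\phi:R_{\Z G}\to\C$ is called a {\it species}. For each species we put
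\[
T_\phi=\sum_{n\geq0}\phi(V_n)\,q^{n-1}.
\]
Carnahan and Urano [8] conjectured that $T_\phi$ is a Hauptmodul for every $G$ and every $\phi$. They also allow other coefficient rings in place of $\Z$.

Traces of group elements are species, so the conjecture contains the theorem of Borcherds. It also contains the genus zero assertions of modular moonshine, proposed by Ryba [16] and proved in [3, 4, 7]; see [18] for elements of composite order. In [8] the conjecture is proved for cyclic groups generated by an element of class 4A, and the general case is reduced to a genus zero problem for `quasi-replicable' functions. We know of no earlier counterexample.

Our main result, Theorem 5.1, is that the conjecture is false. It fails for an abelian group of order $p^2$ whenever $p^2$ divides $|\M|$, that is, for $p=2,3,5,7,11$ and $13$. It also fails for cyclic groups: for $G$ cyclic of order $25$ there is a species with
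\[
T_\phi=q^{-1}+(4-\sqrt5)\,q+\tfrac52(3-\sqrt5)\,q^2+\cdots,
\]
and no such series arising from a species of our kind is a Hauptmodul.

One lemma uses a method from the work of Bryant and Schocker [6] on Lie resolvents. They prove identities in a Green ring by pulling them back to a general linear group, where they concern tilting modules and can be checked on formal characters. Their results show that away from $p$ a Green ring behaves like a ring of characters, with the Adams operations in their usual role, while the modular phenomena are concentrated in $p$-power degree. We use this method in Lemma 2.2, for the cases $p=5$ and $7$, though not their Factorisation Theorem itself.

In \S2 we define the species that we need. They combine Tate cohomology, which was used as a tensor functor by Borcherds and Ryba [4], with a known species of a group of order $p$. The tilting argument shows that they turn Adams operations into Galois automorphisms. This allows us to evaluate them on symmetric powers.

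In \S3 we separate $p$ from the other primes on the side of modular functions. The `Rigidity Theorem' restricts the real Hauptmoduln which are congruent to $J$ modulo a prime above $p$. Its proof shows that such a function has level $1$ away from $p$, and deduces a Hecke relation of the kind studied by Cummins and Gannon [11].

In \S4 we describe $V_2$ and $V_3$ locally at odd primes. In \S5 we compute $\phi(V_2)$, and in one case $\phi(V_3)$, and compare the values with \S3. Class names and standard facts about sporadic groups are taken from [9, 10, 15].

\sect{Species and Adams operations}
Let $p$ be a prime and $\zeta=e^{2\pi i/p}$. For $k$ not divisible by $p$, let $\sigma_k$ be the automorphism of $\Q(\zeta)$ with $\zeta\mapsto\zeta^k$, and put $s_k=\zeta^k+\zeta^{-k}$.

A group of order $p$ has indecomposable modules $Y_1,\dots,Y_p$ in characteristic $p$, where $\dim Y_k=k$. Its Green ring is generated by $Y_2$. With $Y_0=0$, we have $Y_2Y_k=Y_{k-1}+Y_{k+1}$ for $1\leq k<p$, and $Y_2Y_p=2Y_p$ (see [1]). Hence, for odd $p$, there is a species $\chi$ of this ring given by
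\[
\chi(Y_k)=\zeta^{k-1}+\zeta^{k-3}+\cdots+\zeta^{1-k}.
\]
Note that $\chi(Y_p)=0$. For $p=2$ we define a species by $\chi(Y_1)=1$ and $\chi(Y_2)=0$.

Let $G=\langle g,h\rangle$ be an abelian group in which $g$ has order $p$ and $h^p\in\langle g\rangle$. For a $G$-lattice $L$ over $\Z$ or $\Z_{(p)}$, write $\hH^i(L)$ for the Tate cohomology group $\hH^i(\langle g\rangle,L)$. It is an $\F_p$-space on which $h$ acts with $h^p=1$. Define
\begin{equation}
\phi(L)=\phi_{g,h}(L)=\chi(\hH^0(L))-\chi(\hH^1(L)).
\end{equation}

\stmt{Lemma 2.1}{The function $\phi$ is a species. Its value on a permutation lattice is the number of points fixed by $G$. If $p$ is odd then $\phi(L)$ is a real element of\/ $\Z[\zeta]$ and $\phi(L)\equiv{\rm rank}\,L\pmod{1-\zeta}$.}

\pf We may extend scalars to $\Z_p$. Regard $\hH(L)=\hH^0(L)\oplus\hH^1(L)$ as a superspace. Every $\Z_p\langle g\rangle$-lattice is a direct sum of copies of $\Z_p$, the augmentation ideal $I$ and the regular lattice. For these, $\hH$ is an even line, an odd line and $0$, respectively. Also $I\otimes I$ is the sum of $\Z_p$ and a free lattice. Checking on these summands shows, as in [4, \S2], that the cup product and periodicity give an isomorphism
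\begin{equation}
\hH(L)\otimes\hH(L')\cong\hH(L\otimes L').
\end{equation}
It is natural, so it commutes with $h$, and it respects the interchange of factors with the usual sign rule. Thus $\phi$ is a species.

For the permutation lattice on $\Omega$ we have $\hH^1=0$, and $\hH^0$ is the permutation module on the fixed points of $g$. This gives the second assertion. The last follows because $\dim\hH^0(L)-\dim\hH^1(L)\equiv{\rm rank}\,L$ modulo $p$, and $\chi(Y_k)$ is real and congruent to $k$ modulo $1-\zeta$. \done

The Adams operations $\psi^k$ are defined by $\sum S^n(L)t^n=\exp\sum\psi^k(L)t^k/k$. The next lemma says that $\phi\circ\psi^k=\sigma_k\circ\phi$ for $k<p$. Its proof follows the method of [6, \S4].

\stmt{Lemma 2.2}{If $p$ is odd then, for every $\Z_{(p)}G$-lattice $L$,
\[
\sum_{n<p}\phi(S^n(L))\,t^n\equiv\exp\Big(\sum_{k<p}\sigma_k(\phi(L))\,t^k/k\Big)\pmod{t^p}.
\]}

\pf Let $F$ be the algebraic closure of $\F_p$ and let $E$ be the natural module for $\SL(2,F)$. Identify the group of order $p$ with the subgroup generated by a transvection. Tilting modules are closed under tensor products and direct summands, and are determined by their formal characters [13]. The subring of the Green ring that they span is $\Z[E]$. There are two homomorphisms from this subring to $\C$: restriction followed by $\chi$, and evaluation of the formal character at ${\rm diag}(\zeta,\zeta^{-1})$. They agree on $E$, so they are equal.

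Over $F$, the module $Y_k$ is the restriction of the tilting module $S^{k-1}(E)$. Hence any module $U$ for the group of order $p$ is the restriction of a tilting module $\widetilde U$. Let $\xi$ be the multiset of values of the weights of $\widetilde U$ at ${\rm diag}(\zeta,\zeta^{-1})$. Its $k$th power sum is $\sigma_k(\chi(U))$ when $p\nmid k$. For $n<p$, the symmetric and exterior powers of $\widetilde U$ are summands of $\widetilde U^{\otimes n}$, so they are tilting. Therefore $\chi(S^n(U))$ and $\chi(\bigwedge^n(U))$ are the $n$th complete and elementary symmetric functions of $\xi$.

Let $\xi_0$ and $\xi_1$ be the multisets attached to $\hH^0(L)$ and $\hH^1(L)$. For $n<p$ we may apply the symmetrising idempotent to (2.2). This shows that $\hH(S^n(L))$ is the direct sum of the modules $S^{n-i}(\hH^0(L))\otimes\bigwedge^i(\hH^1(L))$, of parity $i$. So the left-hand side in the lemma is congruent to $\prod_{u\in\xi_1}(1-ut)\big/\prod_{u\in\xi_0}(1-ut)$. The result follows on taking logarithms. \done

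\sect{Hauptmoduln congruent to $J$}
Let $f=q^{-1}+\sum_{n\geq1}c_nq^n$ be a Hauptmodul with group $\Gamma$. Then $\Gamma$ is the full stabiliser of $f$, and the stabiliser of $\infty$ in $\Gamma$ consists of the integer translations. The poles of $f$ are the cusps in the orbit $\Gamma\infty$. Since $\Gamma$ is commensurable with ${\rm PSL}(2,\Z)$, its elements are represented by rational matrices of positive determinant. When scaled to have determinant $1$, these matrices have algebraic integer traces, because some power of each lies in $\SL(2,\Z)$.

Among the matrices of determinant $1$ representing elements of $\Gamma$, let $c$ be the least positive lower left entry. Put $N(f)=c^2$. We write $n(b)$ for the matrix $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $e(b)$ for $e^{2\pi ib}$.

\stmt{Lemma 3.1}{The number $N=N(f)$ is an integer, and $|c_1|\leq e^{4\pi/\sqrt N}$. If $N\leq3$ then $|c_1|\geq675$.}

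\pf Choose $\delta\in\Gamma$ with lower left entry $c$. The number $N$ is rational, and $n(1)\delta^{-1}n(1)\delta$ has trace $2-N$. So $N$ is an integer. If $\tau$ and $\tau'$ are equivalent under $\Gamma$, but not by a translation, then ${\rm Im}\,\tau\,{\rm Im}\,\tau'\leq1/N$. Hence $f$ is univalent on the disc $|q|<e^{-2\pi/\sqrt N}$. The area theorem for univalent functions gives the upper bound.

Suppose that $N\leq3$. Replacing $f(\tau)$ by a real translate multiplies its coefficients by numbers of modulus $1$, so we may assume that $\delta(0)=\infty$. Then the group contains $n(1)$ and $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$, which generate $\Gamma_0(N)$ modulo $\pm1$. If $N=1$ then $|c_1|=196884$.

Let $N$ be $2$ or $3$. Invariance under $\delta$ gives $f(-1/N\tau)=f(\tau+b)$ for some real $b$. Thus $f$ has simple poles at the two cusps of $\Gamma_0(N)$, with leading coefficients of modulus $1$. Put $t=(\eta(\tau)/\eta(N\tau))^{24/(N-1)}$. Up to an additive constant,
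\[
f=\lambda\,t(\tau)+\mu\,t(-1/N\tau),\qquad|\lambda|=|\mu|=1.
\]
The coefficients of $q$ in $t(\tau)$ and $t(-1/N\tau)$ are $276$ and $4096$ when $N=2$, and $54$ and $729$ when $N=3$. Hence $|c_1|\geq729-54=675$. \done

We require two standard results. Let $\mathcal F$ be the field of modular functions of all levels with coefficients in the maximal cyclotomic field $\Q^{\rm ab}$, and let $\mathbb A$ be the ring of finite ad\`eles. By [17, Chapter 6], $\GL(2,{\mathbb A})$ acts on $\mathcal F$ on the right, with the following properties.
\begin{itemize}
\item A rational matrix of positive determinant acts by composition.
\item For $k\in\widehat\Z^\times$, the matrix $d(k)={\rm diag}(1,k)$ acts on Fourier coefficients by raising roots of unity to the power $k$.
\item A function of level $M$ with coefficients in $\Q(e(1/M))$ is fixed by the elements of $\GL(2,\widehat\Z)$ congruent to $1$ modulo $M$.
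\end{itemize}
Let $K$ be the product of the groups $\GL(2,\Z_\ell)$ over all primes $\ell\neq p$. For a rational matrix $\alpha$ we write $\alpha_\ell$ for its image in the factor $\GL(2,\Q_\ell)$.

The second result is the $q$-expansion principle [12, VII, Corollaire 3.12]. Let $p^a$ be the exact power of $p$ dividing $M$, and let $\mathfrak P$ be a prime of $\Q(e(1/M))$ above $p$. If the coefficients of a modular form on $\Gamma(M)$ lie in this field and are divisible by $\mathfrak P$, then so are those of its transform by any element of $\Gamma_0(p^a)$. On multiplying by a power of $\eta^{24}$, we see that this also holds for modular functions with no poles in the upper half-plane.

\stmt{Theorem 3.2 {\rm (Rigidity Theorem)}}{Let $p$ be an odd prime. Let $f$ be a Hauptmodul whose coefficients are real elements of\/ $\Z[\zeta]$, with $c_1\neq0$ and $f\equiv J\pmod{1-\zeta}$. Then\\
{\rm(i)} $\sigma_k^2(c_n)=c_n$ for all $n$ and all $k$ not divisible by $p$;\\
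{\rm(ii)} $N(f)$ is a power of $p$;\\
{\rm(iii)} $\sigma_2(c_2)=c_2$.}

\pf Choose $M$ divisible by $p$ with $\Gamma(M)\leq\Gamma$, and take $a$ and $\mathfrak P$ as above. Let $\gamma\in\Gamma_0(p^a)$. The $q$-expansion principle, applied to $f-J$, gives $f\circ\gamma\equiv J$ modulo $\mathfrak P$. So $f$ has a pole at $\gamma\infty$, and this cusp lies in $\Gamma\infty$. Hence $f(\gamma\tau)=f(u\tau+b)$ for some rational $u>0$ and $b$. The leading term is $e(-b)q^{-u}$, so the congruence forces $u=1$ and $e(b)\equiv1$ modulo $\mathfrak P$. Therefore
\begin{equation}
f(\gamma\tau)=f(\tau+b)\quad\text{for some }b\in\Z[1/p].
\end{equation}

We first show that $K$ fixes $f$. Since $f$ has period $1$, it is fixed by $n(\widehat\Z)$, and so $f(\tau+b)=f^{n(b)_p}$ for $b\in\Z[1/p]$. An element $y\in K$ of determinant $1$ acts on $f$ as some element of $\Gamma(p^a)$ does. Thus $f^y=f^{n(b(y))_p}$ for a unique $b(y)\in\Z[1/p]/\Z$. As $K$ commutes with $\GL(2,\Q_p)$, the map $y\mapsto b(y)$ is a homomorphism. It vanishes on the upper unitriangular matrices, whose conjugates generate the elements of determinant $1$. So it is zero. The matrices $d(k)$ in $K$ also fix $f$, because its coefficients lie in $\Q(\zeta)$. Hence $K$ fixes $f$. In particular $\Gamma(p^a)\leq\Gamma$.

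Next let $k\in\Z_p^\times$, and consider the central element
\[
z={\rm diag}(k,k)={\rm diag}(k,k^{-1})\,d(k^2)
\]
of $\GL(2,\Q_p)$. The first factor acts on $f$ as some $\gamma\in\Gamma_0(p^a)$ does. So (3.1) gives
\[
f^z=(\sigma_k^2f)(\tau+b'),\qquad e(b')=e(b)^{k^2}.
\]
Since $z$ commutes with $\Gamma$, it induces an automorphism of the field $\Q^{\rm ab}(f)$ of $\Gamma$-invariants in $\mathcal F$. Thus $f^z$ is a fractional linear function of $f$. It has a pole at $\infty$ and constant term $0$, so $f^z=e(-b')f$. Comparing coefficients, we find that
\[
\sigma_k^2(c_n)\,e((n+1)b')=c_n\quad\text{for all }n.
\]
As $c_1$ and its conjugates are real and non-zero, $e(2b')$ is a real root of unity of odd order. Hence $b'$ and $b$ are integers. This proves (i). It also shows that $z$ and ${\rm diag}(k,k^{-1})$ fix $f$. Consequently $\Gamma_0(p^a)\leq\Gamma$.

To prove (ii), represent $\delta\in\Gamma$ by an integer matrix with coprime entries. Suppose that a prime $\ell\neq p$ divides $\det\delta$. For $\gamma\in\Gamma(p^a)$ the number ${\rm tr}(\delta\gamma)^2/\det\delta$ is an integer, so $\ell$ divides ${\rm tr}(\delta\gamma)$. These $\gamma$ span the $2\times2$ matrices modulo $\ell$, so $\ell$ divides $\delta$, a contradiction. Hence $\det\delta=p^r$ for some $r$.

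Now choose $\delta$ attaining the minimum $c$. Its first column is $p^s(u,v)^{\rm T}$ with $u,v$ coprime, and we may take $v>0$. Then $N(f)=p^{2s-r}v^2$. Multiplying on the left by a suitable element of $\Gamma_0(p^a)$ replaces $v$ by $\gcd(v,p^a)$. By minimality, $v$ is a power of $p$. This gives (ii).

For (iii), put
\[
\alpha^{(1)}=\begin{pmatrix}2&0\\0&1\end{pmatrix},\quad
\alpha^{(2)}=\begin{pmatrix}1&0\\0&2\end{pmatrix},\quad
\alpha^{(3)}=\begin{pmatrix}1&1\\0&2\end{pmatrix}.
\]
For $w\in\mathcal F$ fixed by $K$, let $\mathcal Hw$ be the sum of the transforms of $w$ by the three elements $\alpha^{(i)}_2$ of $\GL(2,\Q_2)$. This is the Hecke operator at $2$. Thus $\mathcal Hw$ is fixed by $K$, and $\mathcal H$ commutes with $\GL(2,\Q_p)$. The components of $\alpha^{(i)}$ at primes other than $2$ and $p$ lie in $K$, so
\begin{equation}
\mathcal Hw=\sum_{i=1}^3w^{\beta_i}\circ\alpha^{(i)},\qquad\beta_i=(\alpha^{(i)}_p)^{-1}.
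\end{equation}
Each $\beta_i$ has the form $z\,d(k)\,n(b)$ in $\GL(2,\Z_p)$, with $z$ central and $k=2^{\pm1}$.

Each $\delta\in\Gamma$ has a representative whose components away from $p$ lie in $K$. Hence $\delta_p$ fixes $f$, and so $\mathcal Hf$ is $\Gamma$-invariant. By (3.2) it has no poles in the upper half-plane.

Suppose that $\gamma\in\SL(2,\Z)$ and that $w=f\circ\gamma$ has no pole at $\infty$. We have $(\mathcal Hf)\circ\gamma=\mathcal Hw$. The central elements of $\GL(2,\Z_p)$ fix $w$, because they fix $f$. The elements $d(k)$ and $n(b)$ preserve orders at $\infty$. So, by (3.2), $\mathcal Hw$ has no pole at $\infty$. We conclude that the poles of $\mathcal Hf$ lie in $\Gamma\infty$, so that $\mathcal Hf$ is a polynomial in $f$.

By (i), $f^{\beta_i}=\sigma_2f$ for each $i$. Thus (3.2) gives $\mathcal Hf=q^{-2}+2\sigma_2(c_2)q+\cdots$. The polynomial must therefore be $f^2-2c_1=q^{-2}+2c_2q+\cdots$, and (iii) follows. \done

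\sect{The moonshine module in weights $2$ and $3$}
We recall some features of the construction in [14]. Let $z\in\M$ be an involution of class 2B. Its centraliser $C$ is an extension of an extraspecial group $Q$ of order $2^{25}$ by ${\rm Co}_1$, and $Q/\langle z\rangle\cong\Lambda/2\Lambda$, where $\Lambda$ is the Leech lattice. The $+1$-eigenspace of $z$ on $V^\natural$ is the even part of the lattice vertex algebra of $\Lambda$. The $-1$-eigenspace is the twisted sector. It is obtained by applying operators $a(-m)$, with $a\in\Lambda$ and $m\in\{\frac12,\frac32,\dots\}$, to the faithful irreducible $Q$-module of dimension $2^{12}$.

Let $p$ be odd and let $G$ be a $p$-subgroup of $C$. Its image in ${\rm Co}_1$ lifts uniquely to ${\rm Co}_0={\rm Aut}(\Lambda)$, and every $p$-subgroup of ${\rm Co}_0$ arises in this way. Similarly $G$ acts on the $Q$-module of dimension $2^{12}$. In the next lemma all lattices are tensored with $\Z_{(p)}$. The lemma says that in low weights $V$ agrees with the form used in [4]. We prove it using only the properties of $V$ stated in \S1.

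\stmt{Lemma 4.1}{There is a $G$-lattice $W$ of rank $2^{12}$ such that $W\otimes W$ is the permutation lattice on $\Lambda/2\Lambda$ and
\[
V_2\cong S^2(\Lambda)\oplus X_2\oplus(W\otimes\Lambda),
\]
where $X_2$ is the permutation lattice on the pairs $\pm\alpha$ of minimal vectors of $\Lambda$. If $p\geq5$ then
\[
V_3\cong(\Lambda\otimes\Lambda)\oplus X_3\oplus\big(W\otimes(S^3(\Lambda)\oplus\Lambda)\big),
\]
where $X_3$ is a direct sum of sublattices that are indexed by the non-zero elements of $\Lambda/2\Lambda$ and permuted accordingly. In each case $z$ acts as $-1$ on the last summand and trivially on the others.}

\pf Since $Q$ is a $2$-group with rational representations, $V_n$ is the orthogonal sum of its $Q$-isotypic components, and each component is self-dual. Let $X_n$ be the sum of the components for the non-trivial linear characters. These are indexed by the non-zero elements of $\Lambda/2\Lambda$. In weight $2$ the non-zero components have rank $1$ and correspond to the pairs $\pm\alpha$. A group of odd order which permutes a basis up to sign permutes some basis, so $X_2$ is as stated.

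The faithful irreducible $Q$-module has a $Q$-invariant lattice $W$, unique up to scalars, and $W$ is self-dual as a module. The images of the elements of $Q$, taken up to sign, form a basis of ${\rm End}(W)$. This gives the description of $W\otimes W$. The faithful component of $V_2$ is the tensor product of $W$ with a ${\rm Co}_0$-invariant lattice in $\Q\otimes\Lambda$. As $\Lambda/p\Lambda$ is irreducible, we may scale $W$ so that this component is spanned by the vectors $b(-\frac12)w$ with $b\in\Lambda$ and $w\in W$.

Locally at $p$, the lattice $\Lambda$ has an orthogonal basis $e_1,\dots,e_{24}$ of vectors of norm $2$ such that the $e_i\pm e_j$ are minimal vectors. Let $u$ span the component of $V_2$ corresponding to $\pm\alpha$. Then $(u,u)$ is a unit, and $u_{(1)}u=\frac12(u,u)\,\alpha(-1)^2$. So $V_2$ contains the vectors $\alpha(-1)^2$. Those with $\alpha=e_i\pm e_j$ span $S^2(\Lambda)$, which is self-dual. A self-dual lattice cannot properly contain another of the same rank, so $S^2(\Lambda)$ is the $Q$-invariant component of $V_2$.

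Let $p\geq5$. For $a,b\in\Lambda$ and $w\in W$, the lattice $V_3$ contains the products
\begin{align*}
(a(-1)^2)_{(0)}\,b(-1)^2&=4(a,b)\,a(-2)b(-1),\\
(a(-1)^2)_{(0)}\,b(-\tfrac12)w&=a(-\tfrac12)^2b(-\tfrac12)w+(a,b)\,a(-\tfrac32)w.
\end{align*}
Let $a$ run through the $e_i$ and $e_i+e_j$, and let $b$ run through the $e_i$. The products of the first kind span $\Lambda\otimes\Lambda$, and those of the second span $W\otimes(S^3(\Lambda)\oplus\Lambda)$. These lattices are self-dual because $6$ is a unit. So they are the invariant and faithful components of $V_3$. \done

\stmt{Lemma 4.2}{Let $p$ be $5$ or $7$. Let $g$ and $h$ be commuting elements of $C$ of order $p$, and suppose that $g$ fixes no non-zero vector of $\Lambda$. Put $U=\Lambda/(1-g)\Lambda$, $x=-\chi(U)$ and $\phi=\phi_{g,h}$. Then
\begin{align*}
\phi(V_2)&=x+\tfrac12\big(x^2+\sigma_2(x)\big),\\
\phi(V_3)&=x+x^2+\tfrac16\big(x^3+3x\sigma_2(x)+2\sigma_3(x)\big).
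\end{align*}
Furthermore, $\hH^1(V_2)\cong U$ as $\langle h\rangle$-modules. For $n=2,3$, the involution $z$ acts as $1$ on $\hH^0(V_n)$ and as $-1$ on $\hH^1(V_n)$.}

\pf We have $\hH^0(\Lambda)=0$ and $\hH^1(\Lambda)\cong U$, so $\phi(\Lambda)=x$. The group $\langle g\rangle$ acts freely on the non-zero elements of $\Lambda/2\Lambda$. Hence $\hH(X_n)=0$, and $\hH(W\otimes W)$ is a line. By (2.2), $\hH(W)$ is a line. It is even because $2^{12}\equiv1\pmod p$. Thus $\phi(W)=1$, and the formulae follow from Lemmas 4.1 and 2.2. The summands in Lemma 4.1 of even degree in $\Lambda$ contribute only to $\hH^0$, and those of odd degree only to $\hH^1$. This gives the remaining assertions. \done

For the primes $2$, $11$ and $13$ we use instead the following part of modular moonshine.

\stmt{Theorem 4.3}{Let $g\in\M$ have prime order $p$, and suppose that $p\geq17$ or that $g$ lies in class {\rm 2A}, {\rm 11A} or {\rm 13A}. Then $\hH^1(V_n)=0$ for all $n$. The Brauer character of a $p$-regular element $y\in C_\M(g)$ on $\hH^0(V_n)$ is the trace of $gy$ on $V_n$.}

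\pf See [3, 4], together with [7]. \done

For the classes 2A, 11A and 13A, the group $C_\M(g)/\langle g\rangle$ is the Baby Monster, ${\rm M}_{12}$ and ${\rm PSL}(3,3)$, respectively. By Theorem 4.3 and the tables of [9, 10], the Brauer character of $\hH^0(V_2)$ is the restriction of an ordinary character of degree $1+4371$, $1+16$ or $12$. Hence the composition factors of $\hH^0(V_2)$ have dimensions
\begin{equation}
1,1,4370\quad(p=2),\qquad1,16\quad(p=11),\qquad1,11\quad(p=13).
\end{equation}
See also [15, 16].

\sect{The counterexamples}
We can now prove the main result.

\stmt{Theorem 5.1}{For each prime $p\leq13$ there are an abelian subgroup $G$ of\/ $\M$ of order $p^2$ and a species $\phi$ of $R_{\Z G}$ such that $T_\phi$ is not a Hauptmodul. For $p=5$ the group $G$ may be taken to be cyclic.}

\pf In each case $\phi$ is a species of the form (2.1). Write $f=T_\phi$, so that $c_n=\phi(V_{n+1})$, and suppose that $f$ is a Hauptmodul. When $p$ is odd, Lemma 2.1 shows that $f$ satisfies the hypotheses of the Rigidity Theorem, provided that $c_1\neq0$. This will be clear in each case.

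\medskip\noindent{\it The case $p=2$.} Let $g$ lie in class 2A. Let $h$ be an involution of $C_\M(g)$ which maps to class 2A of the Baby Monster. On the simple module of dimension $4370$, the map $h-1$ has rank $1860$ (see [5, 19]). By (4.1), its rank $r$ on $\hH^0(V_2)$ satisfies $1860\leq r\leq1862$. Thus $c_1=4372-2r$ lies between $648$ and $652$. But Lemma 3.1 shows that either $|c_1|\geq675$ or $|c_1|\leq e^{2\pi}<536$. This is a contradiction.

\medskip\noindent{\it The case $p=3$.} Let $G=\langle g,h\rangle$ correspond to a Sylow $3$-subgroup of the pointwise stabiliser of three points in ${\rm M}_{24}\leq{\rm Co}_0$. It is elementary abelian of order $9$. Its non-identity elements have cycle type $1^63^6$, and its orbits have lengths $1,1,1,3,3,3,3,9$. Locally at $3$, the lattice $\Lambda$ is the permutation lattice on the $24$ coordinates. By Lemma 2.1, $\phi(\Lambda)=3$ and $\phi(S^2(\Lambda))=6$. There are eight orbits, so $\phi(W)^2=|(\Lambda/2\Lambda)^G|=2^8$. Since $\phi(W)\equiv2^{12}\pmod3$, we have $\phi(W)=16$.

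We count the minimal vectors fixed by $G$, in the usual coordinates.
\begin{itemize}
\item There are $12$ of shape $(\pm4^2,0^{22})$.
\item The Golay code is self-dual and $|G|$ is odd, so there are $2^4$ invariant codewords. Hence there are $3\cdot16=48$ fixed vectors of shape $(\mp3,\pm1^{23})$.
\item An invariant octad consists of two orbits of length $3$ and two fixed points. There are $12$ sets consisting of one such orbit and two fixed points, and each lies in a unique octad, which is invariant. So there are $6$ invariant octads, giving $6\cdot8=48$ fixed vectors of shape $(\pm2^8,0^{16})$.
\end{itemize}
Thus $\phi(X_2)=108/2=54$, and Lemma 4.1 gives
\[
c_1=6+54+16\cdot3=108.
\]
By the Rigidity Theorem, $N(f)$ is a power of $3$. So Lemma 3.1 gives $|c_1|\geq675$ or $|c_1|\leq e^{4\pi/3}<66$, a contradiction.

\medskip\noindent{\it The case $p=5$.} Let $g\in C$ have order $5$ and fix no non-zero vector of $\Lambda$. Then $g$ lies in class 5B, and $C_\M(g)$ is a semidirect product $OH$. Here $O$ is extraspecial of order $5^7$ and exponent $5$, with centre $\langle g\rangle$. The complement $H\leq C$ is a double cover of the Janko group ${\rm J}_2$, and its central involution $z$ inverts $O/\langle g\rangle$.

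The elements of $\M$ of order $25$ have fifth powers in class 5B and centralisers of order $250$. Choose such an element $y$ with $y^5=g$, and take $G=\langle y\rangle$ and $\phi=\phi_{g,y}$. Write $y=uh$ with $u\in O$ and $h\in H$. Then $h$ has order $5$.

Let $n$ be $2$ or $3$. By Lemma 4.2, $z$ acts as a scalar on each of $\hH^0(V_n)$ and $\hH^1(V_n)$. So $[O,z]$ acts trivially on them. As $g$ also acts trivially, so does $O$. Therefore $\phi(V_n)=\phi_{g,h}(V_n)$.

We find the Jordan blocks of $h$ on $O/\langle g\rangle$. Put $P=O\langle h\rangle$. The centraliser of the image of $y$ in $P/\langle g\rangle$ has order at most $|C_P(y)|$, which is at most $5^3$. Hence there are at most two blocks. The commutator form is symplectic, so blocks of each odd size occur an even number of times. The sizes are therefore $4,2$ or $3,3$. In the second case $P$ would have class at most $4$, so it would be a regular $5$-group. Being generated by elements of order $5$, it would then have exponent $5$. This is impossible since $y\in P$. So the sizes are $4$ and $2$.

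In characteristic $5$ the group $H$ has a unique $6$-dimensional module on which $z$ acts as $-1$ [15]. Thus $\hH^1(V_2)\cong O/\langle g\rangle$, and in Lemma 4.2 we have $U\cong Y_4\oplus Y_2$. Hence
\[
x=1-s_1=\tfrac12(3-\sqrt5),\qquad\sigma_2(x)=\sigma_3(x)=3-x,\qquad x^2=3x-1.
\]
The formulae of Lemma 4.2 now give
\[
c_1=2x+1=4-\sqrt5,\qquad c_2=5x=\tfrac52(3-\sqrt5).
\]
So $\sigma_2(c_2)\neq c_2$, contrary to part (iii) of the Rigidity Theorem.

\medskip\noindent{\it The case $p=7$.} There is an element of ${\rm Co}_0$ of order $7$ which fixes no non-zero vector of $\Lambda$. Its centraliser is the product of the group that it generates and a double cover $2{\rm A}_7$ with centre $\pm1$. Let $g\in C$ correspond to this element. Let $h\in C$ commute with $g$ and correspond to an element of order $7$ in $2{\rm A}_7$.

The module $U$ of Lemma 4.2 has dimension $4$. The centre of $2{\rm A}_7$ acts non-trivially on it, so $2{\rm A}_7$ acts faithfully. Thus, as an $\langle h\rangle$-module, $U$ is one of
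\[
Y_4,\q1\qquad Y_3\oplus Y_1,\qquad Y_2\oplus Y_2,\qquad Y_2\oplus Y_1\oplus Y_1.
\]
The corresponding values of $c_1$, given by Lemma 4.2, are
\[
2+s_2-s_1,\qquad s_2,\qquad4+s_2-2s_1,\qquad s_1.
\]
None of these is rational. But part (i) of the Rigidity Theorem shows that $c_1$ is a real element of $\Q(\sqrt{-7})$, a contradiction.

\medskip\noindent{\it The cases $p=11$ and $p=13$.} Let $g$ lie in class 11A or 13A. The centraliser of $g$ is $\langle g\rangle\times H$, where $H$ is ${\rm M}_{12}$ or ${\rm PSL}(3,3)$. Let $h\in H$ have order $p$. By Tate duality the module $\hH^0(V_2)$ is self-dual. By (4.1) it has two distinct self-dual composition factors, so it is their direct sum.

The group $\langle h\rangle$ is a Sylow subgroup of $H$, and its normaliser is a Frobenius group with cyclic complement. By the Green correspondence, an absolutely simple non-projective module for $H$ restricts to $\langle h\rangle$ as a single Jordan block plus a free module. Hence, up to free summands, $\hH^0(V_2)$ is $Y_1\oplus Y_5$ for $p=11$ and $Y_1\oplus Y_{11}$ for $p=13$. Therefore
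\[
c_1=2+s_2+s_4\quad(p=11),\qquad\qquad c_1=1-s_1\quad(p=13).
\]
These numbers have degrees $5$ and $6$ over $\Q$. Part (i) of the Rigidity Theorem shows that $c_1$ has degree at most $2$. This final contradiction completes the proof. \done

\stmt{Corollary 5.2}{Let $G$ be a Sylow $p$-subgroup of\/ $\M$. Then $T_\phi$ is a Hauptmodul for every species $\phi$ of $R_{\Z G}$ if and only if $p\geq17$.}

\pf A species for a subgroup gives a species for $G$, by restriction, with the same series. So the assertion fails for $p\leq13$ by Theorem 5.1.

Let $p\geq17$. We may assume that $G=\langle g\rangle$ has order $p$, since otherwise $G$ is trivial. By Theorem 4.3 and the classification of $\Z G$-lattices, $V_n$ is the sum of a trivial lattice, of rank $a_n$ say, and a projective lattice, of rank $pb_n$ say. The projective class group of $\Z G$ is finite, so $\phi(V_n)=a_n+b_n\phi(\Z G)$. Also $\Z G\otimes\Z G$ is the sum of $p$ copies of $\Z G$, so $\phi(\Z G)$ is $0$ or $p$. Thus $T_\phi$ is the graded trace of $g$ or of the identity, and is a Hauptmodul by [2]. \done

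The positive half of the corollary is a direct consequence of modular moonshine; the new part is the failure at the six smaller primes. The species in Theorem 5.1 are defined over $\Z_{(p)}$, so they are also counterexamples for that coefficient ring. In view of the reduction in [8], it follows too that quasi-replicability does not imply the genus zero property.

We have not determined all the subgroups of $\M$ for which the conjecture holds. The class 4A, treated in [8], and the group of order $25$ above show that both outcomes occur among cyclic groups of order $p^2$. Nor do we know whether $T_\phi$ is always a modular function of finite level, once the condition on the genus is dropped.

\vspace{0.4in}
\noindent{\bf References}

\begin{enumerate}\itemsep=0pt
\item G. Almkvist and R. Fossum, ``Decomposition of exterior and symmetric powers of indecomposable $\Z/p\Z$-modules in characteristic $p$ and relations to invariants'', {\it Lecture Notes in Mathematics\/} {\bf 641}, Springer, Berlin, 1978, pp.\ 1--111.
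\item R. E. Borcherds, ``Monstrous moonshine and monstrous Lie superalgebras'', {\it Invent.\ Math.} {\bf 109} (1992), 405--444.
\item R. E. Borcherds, ``Modular moonshine III'', {\it Duke Math.\ J.} {\bf 93} (1998), 129--154.
\item R. E. Borcherds and A. J. E. Ryba, ``Modular moonshine II'', {\it Duke Math.\ J.} {\bf 83} (1996), 435--459.
\item T. Breuer, K. Magaard and R. A. Wilson, ``Verification of the ordinary character table of the Baby Monster'', {\it J.\ Algebra\/} {\bf 561} (2020), 111--130.
\item R. M. Bryant and M. Schocker, ``Factorisation of Lie resolvents'', {\it J.\ Pure Appl.\ Algebra\/} {\bf 208} (2007), 993--1002.
\item S. Carnahan, ``A self-dual integral form of the moonshine module'', {\it SIGMA\/} {\bf 15} (2019), 030.
\item S. Carnahan and S. Urano, ``Monstrous moonshine for integral group rings'', {\it Int.\ Math.\ Res.\ Not.} (2024); \texttt{arXiv:2111.09404}.
\item J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, {\it Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.
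\item J. H. Conway and S. P. Norton, ``Monstrous moonshine'', {\it Bull.\ London Math.\ Soc.} {\bf 11} (1979), 308--339.
\item C. J. Cummins and T. Gannon, ``Modular equations and the genus zero property of moonshine functions'', {\it Invent.\ Math.} {\bf 129} (1997), 413--443.
\item P. Deligne and M. Rapoport, ``Les sch\'emas de modules de courbes elliptiques'', {\it Lecture Notes in Mathematics\/} {\bf 349}, Springer, Berlin, 1973, pp.\ 143--316.
\item S. Donkin, ``On tilting modules for algebraic groups'', {\it Math.\ Z.} {\bf 212} (1993), 39--60.
\item I. Frenkel, J. Lepowsky and A. Meurman, {\it Vertex Operator Algebras and the Monster}, Academic Press, Boston, 1988.
\item C. Jansen, K. Lux, R. Parker and R. Wilson, {\it An Atlas of Brauer Characters}, Clarendon Press, Oxford, 1995.
\item A. J. E. Ryba, ``Modular moonshine?'', {\it Contemp.\ Math.} {\bf 193} (1996), 307--336.
\item G. Shimura, {\it Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.
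\item S. Urano, ``A composite order generalization of modular moonshine'', {\it SIGMA\/} {\bf 17} (2021), 110.
\item R. A. Wilson, ``Conjugacy class representatives in Fischer's Baby Monster'', {\it LMS J.\ Comput.\ Math.} {\bf 5} (2002), 175--180.
\end{enumerate}

\end{document}
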